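\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dk}{\,\frac{\mathrm{d}k}{\pi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[KdV equation]{A short proof of the trace formula for KdV solutions
with short-range initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
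We give a short proof of Rybkin's representation of the KdV solution with
arbitrary real initial data in $L^1(\R,(1+|x|)\mathrm{d}x)$. One contour shift
shows that the time-evolved Marchenko operator, bound states included, depends
continuously on the initial data in operator norm. The classical inversion
formula therefore extends from Schwartz data by density, and a finite rank
computation separates the bound states.
\end{abstract}
\maketitle

\section{Introduction}

This note deals with the Korteweg--de Vries (KdV) initial value problem
\begin{equation}\label{KdV}
\begin{cases}
\partial_tq-6q\partial_xq+\partial_x^3q=0,\quad x\in\R,\ t\ge0,\\
q(x,0)=q(x),
\end{cases}
\end{equation}
where $q$ is real and short-range, that is, $\int(1+|x|)|q(x)|\dd x<\infty$.
For Schwartz data the inverse scattering transform \cite{GGKM} expresses
$q(x,t)$ through the scattering data of $\mathbb{L}_q=-\partial_x^2+q(x)$.
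Rybkin \cite[Theorem 6.1]{Ryb23} gave such an expression, a trace formula, for
all short-range data. Our purpose is to prove his theorem (Theorem \ref{main}
below) more simply, with no additional hypothesis.

The difficulty is that $q(\cdot,t)$ need not be short-range, so one has to
approximate $q$ and pass to the limit. But the scattering data are unstable at
zero energy. For instance, $q=0$ has reflection coefficient $R=0$ and no bound
states, while an arbitrarily shallow square well has $R(0)=-1$ and one bound
state. The argument of \cite{Ryb23} first derives stationary trace formulas by
Hardy space methods. It then removes the bound states, approximates the
remaining potential through the Miura map, proves $L^2$ convergence of the
reflection coefficients, and takes strong limits of Hankel operators, using a
positivity theorem from \cite{GR15}. Finally it restores the bound states by
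the binary Darboux transformation of \cite{Ryb22}.

We leave the bound states where they are. For a suitable choice of the origin,
the whole Marchenko kernel equals
\begin{equation}\label{idea}
\int_\R S(k)e^{\ii(8k^3t+2kx)}\dk+\int_{\R+\ii h}A(k)e^{\ii(8k^3t+2kx)}\dk,
\end{equation}
where $S$ and $A$ are simple quotients of Jost solutions. On the two lines of
integration their denominators stay away from zero, so \eqref{idea} is stable
under perturbation of $q$. Hence any Schwartz approximation of $q$ will do, and
the Marchenko operators converge in norm. None of the steps listed above is
needed. We never examine the convergence of reflection coefficients,
eigenvalues or norming constants, and a zero energy resonance is not a separate
case. Apart from textbook scattering theory we use only the Killip--Vi\c{s}an
theorem \cite{KV}, which, as in \cite{Ryb23}, says what the solution of
\eqref{KdV} is.

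The tools have a history. Splitting off a meromorphic part of $R$ and moving it
to a line above the poles is a device of Grudsky and Rybkin \cite{GR15,GR20}.
The identity behind \eqref{idea} is the first line of the proof of
\cite[Proposition 3.1]{GR20}, where it serves to compare $R$ with the
reflection coefficient of $q|_{(0,\infty)}$. That coefficient is again unstable
at zero. We retain instead the Dirichlet scattering function of a distant
half-line, which is stable. The closest limiting argument is in \cite{Ryb26}.
There a contour above the poles, compactness and norm convergence are used for
$L^1\cap L^2$ data supported on a half-line, starting from the formula of
\cite{Ryb23}. Lipschitz estimates for the stationary scattering transform are
due to Hitrik \cite{Hitrik}, and short-range data with extra decay at $+\infty$
were treated by Cohen and Kappeler \cite{CK}. The recent preprint \cite{L2},
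known to us only in excerpts, concerns $L^2$ data, a class that does not
contain the short-range one. The differentiation in Lemma \ref{bound} is a form
of P\"oppe's product rule for Hankel operators \cite{Poppe}.

Sections \ref{notation} and \ref{hankel} fix notation. Section
\ref{scattering} recalls the classical scattering theory and proves the
stability of the Marchenko operator. Section \ref{trace} rewrites the inversion
formula as a trace formula, and Section \ref{solutions} deduces the theorem.
The Appendix shows that the principal value in the theorem exists pointwise as
well as in $L^2$.

\section{Notations}\label{notation}

\begin{itemize}
\item An integral without limits is over $\R$, and
$(PV)\int=\lim_{b\to\infty}\int_{-b}^b$.
\item $\langle x\rangle=1+|x|$, and $L^1_1$ is the space of real $q$ with
$\|q\|_{L^1_1}=\int\langle x\rangle|q(x)|\dd x<\infty$.
\item $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and
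norm of $L^2_+=L^2(0,\infty)$. The operator norm is also written $\|\cdot\|$.
\item $H^2$ is the Hardy space of the upper half plane, whereas $H^{-1}$ and
$W^{1,2}$ are Sobolev spaces.
\item $X\lesssim_aY$ means $X\le CY$ with $C$ depending only on $a$.
\item A tilde marks objects associated with a second potential $\tilde q$.
\item $\xi_{x,t}(k)=\exp\ii(8k^3t+2kx)$. The time $t\ge0$ is arbitrary but
fixed, and is often suppressed.
\end{itemize}

\section{Hardy spaces and Hankel operators}\label{hankel}

Let $\mathbb{P}_-$ be the orthogonal projection of $L^2(\R)$ onto
$(H^2)^\perp$, and let $(\mathbb{J}f)(k)=f(-k)$. For
$\varphi\in L^2\cap L^\infty$ put
\[
\HH(\varphi)f=\mathbb{JP}_-(\varphi f)\quad(f\in H^2),\qquad
\HH(\varphi)1=\mathbb{JP}_-\varphi .
\]
We mostly use the integral form of this Hankel operator. If $F$ is square
integrable on every half-line $(a,\infty)$, we write, for $s\ge0$ and
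$u\in L^2_+$,
\[
F_x(s)=F(x+s),\qquad(\FF_xu)(s)=\int_0^\infty F(x+s+r)u(r)\dd r .
\]
The Hilbert--Schmidt norm of $\FF_x$ is given by
\begin{equation}\label{HS}
\|\FF_x\|_{HS}^2=\int_0^\infty s|F(x+s)|^2\dd s .
\end{equation}

By the Paley--Wiener theorem, $\hat u(k)=\int_0^\infty e^{2\ii ks}u(s)\dd s$
defines a map of $L^2_+$ onto $H^2$ that is unitary up to the factor
$\sqrt\pi$. Suppose that $F(x)=\int\varphi(k)e^{2\ii kx}\dd k/\pi$ in the $L^2$
sense, with $\varphi\in L^2\cap L^\infty$. Parseval's identity gives
\begin{equation}\label{parseval}
(\FF_xu)(s)=\int\varphi(k)\hat u(k)e^{2\ii k(x+s)}\dk,\qquad s\ge0,
\end{equation}
and Fourier inversion gives
\begin{equation}\label{dictionary}
\widehat{\FF_xu}=\HH(\varphi e^{2\ii kx})\hat u,\qquad
\widehat{F_x}=\HH(\varphi e^{2\ii kx})1,\qquad
\|\FF_x\|\le\|\varphi\|_{L^\infty}.
\end{equation}
If $\varphi$ is also continuous and vanishes at infinity, then $\FF_x$ is
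compact. Indeed, $\varphi$ is then a uniform limit of $C_c^\infty$ symbols, and
for these \eqref{HS} is finite.

\section{Short-range scattering and the Marchenko kernel}\label{scattering}

Let $q\in L^1_1$. We recall three classical facts; see
\cite[Chapter 3]{Marchenko} and \cite{DT}.

(a) The Jost solutions $\psi_\pm(x,k)=e^{\pm\ii kx}(1+y_\pm(k,x))$ of
$\mathbb{L}_q\psi=k^2\psi$ are analytic in $\im k>0$ and continuous in
$\im k\ge0$. With $D_k(s)=\int_0^se^{2\ii kr}\dd r$ and $s_0=x$,
\begin{equation}\label{volterra}
y_+(k,x)=\sum_{n\ge1}\int_{x<s_1<\dots<s_n}
\prod_{j=1}^nD_k(s_j-s_{j-1})q(s_j)\dd s_1\cdots\mathrm{d}s_n ,
\end{equation}
and $y_-$ is given by the mirror image of this series.

(b) The transmission coefficient $T$ and the right reflection coefficient $R$
satisfy
\begin{align}
T\psi_-&=\overline{\psi_+}+R\psi_+,&&k\in\R\setminus\{0\},\label{basic}\\
\frac1{T(k)}&=1-\frac1{2\ii k}\int q(x)(1+y_+(k,x))\dd x,
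&&\im k\ge0,\ k\ne0.\label{T}
\end{align}
For real $k\neq0$ one has $R(-k)=\overline{R(k)}$ and $|R(k)|<1$, and $kR(k)$
is bounded.

(c) $T$ is meromorphic in $\im k>0$, continuous up to $\R\setminus\{0\}$, and
bounded near $0$ in the closed half plane. Its poles $\ii\kappa_j$ are simple
and correspond to the finitely many eigenvalues $-\kappa_j^2$ of
$\mathbb{L}_q$. With $c_j=\|\psi_+(\cdot,\ii\kappa_j)\|_{L^2(\R)}^{-1}$,
\begin{equation}\label{residue}
\operatorname*{Res}_{k=\ii\kappa_j}T(k)\psi_-(x,k)
=\ii c_j^2\psi_+(x,\ii\kappa_j).
\end{equation}

The right scattering data $\{R,\kappa_j,c_j\}$ define the Marchenko kernel at
time $t$,
\begin{equation}\label{kernel}
F(x)=F^0(x)+2\sum_jc_j^2\xi_{x,t}(\ii\kappa_j),\qquad
F^0(x)=(PV)\int R(k)\xi_{x,t}(k)\dk .
\end{equation}
The principal value converges in $L^2(\R,\mathrm{d}x)$ by Plancherel's theorem.
Both kernels are real, so $\FF_x$ and $\FF^0_x$ are self-adjoint, and
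$\FF_x-\FF^0_x$ is nonnegative and of finite rank.

If $q$ is a Schwartz function, then so is $q(\cdot,t)$, and the classical
inverse scattering transform \cite{GGKM}, \cite[Chapter 4]{Marchenko} gives
$q(x,t)=-\partial_xB_x(0)$, where $B_x$ solves the Marchenko equation
$(I+\FF_x)B_x=-F_x$. Evaluating this equation at $s=0$, we can state the result
as
\begin{equation}\label{classical}
q(\cdot,t)=\partial_xQ[F],\qquad
Q[F](x):=F(x)-\langle(I+\FF_x)^{-1}F_x,F_x\rangle .
\end{equation}
To extend \eqref{classical} to $L^1_1$ we need to know how $F$ depends on $q$.
We start with the usual Volterra estimates.

\begin{lemma}\label{jost}
Let $\|q\|_{L^1_1},\|\tilde q\|_{L^1_1}\le M$, $\delta=\|q-\tilde q\|_{L^1_1}$
and $\im k\ge0$. Then
\begin{align}
|y_+(k,0)|&\le\exp\Big(\int_0^\infty s|q(s)|\dd s\Big)-1,\label{small}\\
|y_\pm(k,x)-\tilde y_\pm(k,x)|&\lesssim_M\delta/\langle k\rangle
\qquad\text{if $x=0$ or $|k|\ge1$},\label{lipy}\\
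|1/T(k)-1/\tilde T(k)|&\lesssim_M\delta/\langle k\rangle
\qquad\text{if $|k|\ge1$}.\label{lipT}
\end{align}
\end{lemma}

\begin{proof}
For $s\ge0$ we have $|D_k(s)|\le\min(s,1/|k|)$, so \eqref{volterra} gives
\eqref{small}. If $x=0$ or $|k|\ge1$, then
$|D_k(s_j-s_{j-1})|\le2\langle s_j\rangle/\langle k\rangle$. The function
$|\prod q(s_j)-\prod\tilde q(s_j)|$ is symmetric in $s_1,\dots,s_n$. Hence the
$n$th terms of \eqref{volterra} for $q$ and $\tilde q$ differ by at most
$(2/\langle k\rangle)^n\,nM^{n-1}\delta/n!$. Summing gives \eqref{lipy} for
$y_+$, and $y_-$ is treated in the same way. Taking $\tilde q=0$ also bounds
$y_\pm$ itself, and \eqref{lipT} now follows from \eqref{T}.
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{stable}
Let $q\in L^1_1$, $t\ge0$ and $a\in\R$.
\begin{enumerate}
\item[(i)] For all $\tilde q$ sufficiently close to $q$ in $L^1_1$,
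\[
\|F-\tilde F\|_{L^2(a,\infty)}+\sup_{x\ge a}\|\FF_x-\tilde\FF_x\|
\lesssim_{q,t,a}\|q-\tilde q\|_{L^1_1}.
\]
\item[(ii)] There is $\gamma>0$ such that $I+\FF_x\ge I+\FF^0_x\ge\gamma I$ for
all $x\ge a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $q$ by $q(\cdot+x_0)$ multiplies $R$ by $e^{2\ii kx_0}$ and $c_j^2$
by $e^{-2\kappa_jx_0}$, so it only translates $F$ and $F^0$. Since $a$ is
arbitrary, we may assume that $\int_0^\infty s|q(s)|\dd s<1/3$. Every
$\tilde q$ close to $q$ satisfies the same inequality and has norm at most
$M=\|q\|_{L^1_1}+1$. By \eqref{small}, and by \eqref{lipT} with one potential
equal to zero, there is $h=h(M)\ge1$ such that in the closed upper half plane
\begin{equation}\label{denominators}
|\psi_+(0,k)|\ge\tfrac12\ \text{ for all }k,\qquad
|1/T(k)|\ge\tfrac12\ \text{ for }|k|\ge h .
\end{equation}
In particular all $\kappa_j<h$. The same holds for $\tilde q$.

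By \eqref{basic} at $x=0$, we have $R=S+A$, where
\[
S(k)=1-\frac{\overline{\psi_+(0,k)}}{\psi_+(0,k)},\qquad
A(k)=T(k)\frac{\psi_-(0,k)}{\psi_+(0,k)}-1 .
\]
With $\delta=\|q-\tilde q\|_{L^1_1}$, Lemma \ref{jost} and
\eqref{denominators} give
\begin{equation}\label{SA}
|S-\tilde S|\lesssim_M\frac{\delta}{\langle k\rangle}\quad(k\in\R),\qquad
|A-\tilde A|\lesssim_M\frac{\delta}{\langle k\rangle}\quad
(\im k\ge0,\ |k|\ge h).
\end{equation}
The same comparison with the zero potential shows that $S$ and $A$ are
$O(1/\langle k\rangle)$ on these sets.

By (c) and \eqref{denominators}, $A$ is bounded near $0$, and its only poles
are the $\ii\kappa_j$, with residues $\ii c_j^2$. Integrate $A\xi_{x,t}$ around
the rectangle with vertices $\pm b$, $\pm b+\ii h$, and let $b\to\infty$. Since
$t\ge0$,
\[
|\xi_{0,t}(p+\ii v)|=e^{8t(v^3-3p^2v)}\le e^{8th^3},\qquad
p\in\R,\quad 0\le v\le h .
\]
Thus the vertical sides contribute $O(1/b)$, locally uniformly in $x$, and the
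horizontal sides converge in $L^2_{\rm loc}(\mathrm{d}x)$ by Plancherel's
theorem. We obtain
\[
\int_\R A\xi_{x,t}\dk+2\sum_jc_j^2\xi_{x,t}(\ii\kappa_j)
=\int_{\R+\ii h}A\xi_{x,t}\dk ,
\]
and therefore
\begin{equation}\label{twolines}
F(x)=\int_\R S\xi_{x,t}\dk+\int_{\R+\ii h}A\xi_{x,t}\dk=:F^S(x)+F^A(x).
\end{equation}

Plancherel's theorem gives
$\|e^{2hx}F^A\|_{L^2(\R)}\le e^{8th^3}\|A\|_{L^2(\R+\ii h)}$. Using
\eqref{dictionary} for $F^S$ and \eqref{HS} for $F^A$, we get for $x\ge a$
\begin{align*}
\|F^S\|_{L^2(\R)}+\|\FF^S_x\|&\le\|S\|_{L^2(\R)}+\|S\|_{L^\infty(\R)},\\
\|F^A\|_{L^2(a,\infty)}+\|\FF^A_x\|_{HS}
&\le2e^{8th^3-2ha}\|A\|_{L^2(\R+\ii h)} .
\end{align*}
Formula \eqref{twolines} is linear in $(S,A)$ and holds for $\tilde q$ with the
same $h$. So these bounds apply to the differences, and (i) follows from
\eqref{SA}.

For (ii), note that $\FF^A_a$ is Hilbert--Schmidt, and $\FF^S_a$ is compact
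because $S$ is continuous on $\R$ and vanishes at infinity. The operator
$\FF^0_a$ differs from their sum by finite rank. Hence it is compact and
attains its norm. Since $|R|<1$ a.e.,
\[
\|\HH(R\xi_{a,t})f\|_{L^2(\R)}\le\|Rf\|_{L^2(\R)}<\|f\|_{L^2(\R)},
\qquad0\ne f\in H^2,
\]
and so $\|\FF^0_a\|<1$. For $x\ge a$ we have
$(\FF^0_xu)(s)=(\FF^0_au)(s+x-a)$, whence $\|\FF^0_x\|\le\|\FF^0_a\|$. Take
$\gamma=1-\|\FF^0_a\|$.
\end{proof}

\section{Trace formulas}\label{trace}

By Proposition \ref{stable}(ii), $Q[F]$ and $Q[F^0]$ are well defined for every
$q\in L^1_1$. We now compute them. Put $B^0=-(I+\FF^0_x)^{-1}F^0_x$. By
\eqref{dictionary}, $y_0(\cdot,x,t):=\widehat{B^0}$ is the unique $H^2$
solution of
\begin{equation}\label{y0}
y+\HH(R\xi_{x,t})y=-\HH(R\xi_{x,t})1 .
\end{equation}
Since $Q[F^0](x)=F^0(x)+(\FF^0_xB^0)(0)$, formula \eqref{parseval} gives
\begin{equation}\label{Q0}
Q[F^0](x)=(PV)\int R(k)\xi_{x,t}(k)\dk+\int R(k)\xi_{x,t}(k)y_0(k,x,t)\dk .
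\end{equation}
Set $\psi_0(x,t,k)=e^{\ii kx}(1+y_0(k,x,t))$, and introduce the row and the
diagonal matrix
\begin{equation}\label{PsiC}
\bPsi_0(x,t)=\big(\psi_0(x,t,\ii\kappa_j)\big)_j,\qquad
\bC(t)=\operatorname{diag}\big(c_j^2e^{8\kappa_j^3t}\big).
\end{equation}

\begin{lemma}\label{bound}
For $q\in L^1_1$, with $t$ suppressed,
\[
Q[F](x)=Q[F^0](x)+2\bPsi_0(x)
\Big(\bC^{-1}+\int_x^\infty\bPsi_0(s)^T\bPsi_0(s)\dd s\Big)^{-1}\bPsi_0(x)^T .
\]
\end{lemma}

\begin{proof}
All functions in this proof are real. Define rows $\bE=(E_j)$, $\bU=(U_j)$ and
a matrix $\bG\ge0$ by
\[
E_j(s)=e^{-\kappa_j(x+2s)},\qquad U_j=(I+\FF^0_x)^{-1}E_j,\qquad
\Gamma_{ij}(x)=2\langle E_i,U_j\rangle .
\]
The function $U_j=E_j-\FF^0_xU_j$ is continuous in $s$, and by self-adjointness
\begin{equation}\label{U0}
U_j(0)=E_j(0)-\langle F^0_x,U_j\rangle=E_j(0)+\langle B^0,E_j\rangle
=\psi_0(x,t,\ii\kappa_j).
\end{equation}

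By \eqref{kernel}, $F(x+s+r)=F^0(x+s+r)+2\bE(s)\bC\bE(r)^T$. The solution of
$(I+\FF_x)B=-F_x$ therefore satisfies
\[
B=B^0-2\bU\bv,\qquad\text{where}\quad
\bv=\bC\Big(\bE(0)+\int_0^\infty B\bE\Big)^T .
\]
Substituting the first relation into the second and using \eqref{U0}, we find
$(\bC^{-1}+\bG)\bv=\bPsi_0^T$. Hence, again by \eqref{U0},
\[
Q[F]-Q[F^0]=2\bE(0)\bv+\langle F^0_x,B-B^0\rangle
=2\bPsi_0\bv=2\bPsi_0(\bC^{-1}+\bG)^{-1}\bPsi_0^T .
\]

It remains to identify $\bG$. Write a dot for $\partial_x$ and a prime for
$\partial_s$. Since $kR(k)$ is bounded, \eqref{parseval} shows that
$(\FF^0_xu)(s)=g(x+s)$ with $\|g\|_{W^{1,2}(\R)}\lesssim_q\|u\|$. Consequently
$U_j\in W^{1,2}(0,\infty)$, and $\FF^0_x$ is norm continuous and strongly
differentiable in $x$. Its derivative is self-adjoint and is given by
$\dot\FF^0_xu=(\FF^0_xu)'$. Also $2\dot E_j=E_j'$. The resolvent identity now
yields
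\begin{align*}
\dot\Gamma_{ij}
&=2\langle\dot E_i,U_j\rangle+2\langle U_i,\dot E_j\rangle
-2\langle\dot\FF^0_xU_i,U_j\rangle\\
&=\langle(E_i-\FF^0_xU_i)',U_j\rangle+\langle U_i,(E_j-\FF^0_xU_j)'\rangle\\
&=\int_0^\infty(U_iU_j)'=-U_i(0)U_j(0).
\end{align*}
By \eqref{U0}, $\dot\bG=-\bPsi_0^T\bPsi_0$, and this is continuous in $x$. As
$x\to+\infty$ we have $\|E_j\|\to0$, so $\bG(x)\to0$ by Proposition
\ref{stable}(ii). Thus $\bG(x)=\int_x^\infty\bPsi_0^T\bPsi_0$. The diagonal
entries show that the integral converges absolutely.
\end{proof}

\section{Trace formula and KdV solutions}\label{solutions}

Killip and Vi\c{s}an \cite{KV} proved that the KdV solution map on real
Schwartz functions extends uniquely to a jointly continuous map
$\R\times H^{-1}(\R)\to H^{-1}(\R)$. Since $L^1_1$ embeds continuously in
$H^{-1}(\R)$, this defines the solution of \eqref{KdV} for short-range data. It
is the solution considered in \cite{Ryb23}.

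\begin{theorem}[{\cite[Theorem 6.1]{Ryb23}}]\label{main}
Let $q\in L^1_1$ have right scattering data $\{R,\kappa_j,c_j\}$. For all
$x\in\R$ and $t\ge0$, equation \eqref{y0} has a unique solution
$y_0(\cdot,x,t)\in H^2$. Define $\bPsi_0$ and $\bC$ by
\eqref{PsiC}.\footnote{In \cite[Theorem 6.1]{Ryb23} the entries of $\bC(t)$ are
printed with $c_j$ in place of $c_j^2$. The normalization of $c_j$ requires the
square, as in \cite[Theorem 5.5]{Ryb23}.} Then for every $t\ge0$ the solution
of \eqref{KdV} is given, as a distribution in $x$, by
\begin{multline}\label{formula}
q(x,t)=q_0(x,t)\\
+2\partial_x\Big\{\bPsi_0(x,t)\Big(\bC(t)^{-1}
+\int_x^\infty\bPsi_0(s,t)^T\bPsi_0(s,t)\dd s\Big)^{-1}\bPsi_0(x,t)^T\Big\},
\end{multline}
where
\begin{equation}\label{q0}
q_0(x,t)=\partial_x\Big\{(PV)\int R(k)\xi_{x,t}(k)\dk
+\int R(k)\xi_{x,t}(k)y_0(k,x,t)\dk\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
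Unique solvability of \eqref{y0} was shown in Section \ref{trace}. Let
$\tilde q$ run through any sequence of real Schwartz functions converging to
$q$ in $L^1_1$, and fix $a\in\R$. By Proposition \ref{stable}, $\tilde F\to F$
in $L^2(a,\infty)$, and
\[
\|\tilde F_x-F_x\|\to0,\qquad
\|(I+\tilde\FF_x)^{-1}-(I+\FF_x)^{-1}\|\to0
\]
uniformly in $x\ge a$. Hence $Q[\tilde F]\to Q[F]$ in $L^2_{\rm loc}(\R)$. On
the other hand, $\partial_xQ[\tilde F]=\tilde q(\cdot,t)$ by \eqref{classical},
and $\tilde q(\cdot,t)\to q(\cdot,t)$ in $H^{-1}$. Therefore
$q(\cdot,t)=\partial_xQ[F]$. By Lemma \ref{bound} and \eqref{Q0}, this is
\eqref{formula}--\eqref{q0}.
\end{proof}

\begin{remark}
Proposition \ref{stable} also disposes of two delicate points in the argument
of \cite{Ryb23}. First, passing from strong convergence of positive operators
to that of their inverses requires a lower bound uniform along the sequence.
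Norm convergence supplies one automatically. Second, the approximants $r'+r^2$
with Schwartz $r$ used there have the bounded zero energy solution
$\exp\int_0^xr$, so the Wronskian of $\psi_\pm(\cdot,0)$ vanishes. This
condition is closed in $L^1_1$, so such approximants do not reach a generic
potential. Here the approximating sequence is unrestricted.
\end{remark}

\section{Appendix}

The proof above uses only the $L^2(\mathrm{d}x)$ convergence of the principal
value in \eqref{q0}. We check that it also exists for every $x$ and $t\ge0$.
The classical formula \cite{DT}
\[
R(k)=\frac{T(k)}{2\ii k}\int e^{-2\ii ks}q(s)(1+y_-(k,s))\dd s
\]
and Lemma \ref{jost} give
$R(k)=(2\ii k)^{-1}\int e^{-2\ii ks}q(s)\dd s+O(k^{-2})$ for real $|k|\ge1$. Up
to absolutely convergent terms, $\int_{-b}^bR\xi_{x,t}\dd k$ therefore equals
\[
\int q(s)I_b(x-s)\dd s,\qquad
I_b(z)=\int_1^b\sin(8tk^3+2zk)\frac{\mathrm{d}k}{k}.
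\]
By dominated convergence it suffices to show that $I_b(z)$ is bounded uniformly
in $b$ and $z$, and converges for each $z$ as $b\to\infty$. For $t=0$ this is
the Dirichlet integral. For $t>0$ the second derivative of the phase is at
least $48t$ on $[1,\infty)$. Van der Corput's lemma
\cite[Chapter VIII, \S1]{Stein} then gives
$|\int_1^b\xi_{z,t}(k)\dd k|\le Ct^{-1/2}$ with an absolute constant $C$, and
an integration by parts against $1/k$ proves both claims.

\end{document}
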